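\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\mv}[1]{\langle #1\rangle}

\begin{document}

\title{\huge Probabilistic Inference without Commutativity;\\ when Bayes meets Born non-trivially}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two commuting projectors, Dubois and Toffano found all the pure states in which the Born probability of an implication equals the conditional probability. These states are all degenerate. This paper solves the problem for arbitrary projectors and density operators, in any dimension, with L\"uders conditioning. For each of the six polynomial implications of quantum logic, and for the recent spectral sign implication, we give a necessary and sufficient condition for the existence of a non-degenerate state satisfying the equality in both directions. For the Sasaki implication and three others the condition reads, in finite dimension, $\bA\bB\neq\bB\bA$ and $\|\bA\bB\|\geq 1/2$. For the Sasaki implication we also classify the solutions that obey Bayes' theorem and those that survive updating, find the exact set of attainable probabilities, and prove a sharp bound for $n$ propositions.
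\end{abstract}

\section{Introduction}

A statement ``if $A$ then $B$'' can be given a probability in two ways. One can condition on $A$, as in Bayesian inference, or one can treat the implication as a proposition and apply the Born rule to its projector.

Dubois and Toffano \cite{DT} compared the two numbers within \textit{Eigenlogic} \cite{EL}, where propositions are commuting projectors. They showed that the numbers agree only when the antecedent or the implication is certain, and they listed the four cases in which the agreement holds for an implication and for its converse.

In this paper we remove the commutation hypothesis, and the answer changes. The agreement can then hold with all four probabilities $P(A)$, $P(B)$, $P(B|A)$, $P(A|B)$ strictly between $0$ and $1$. Our main result, Theorem~\ref{thm-pairs}, determines exactly the pairs of projectors for which this happens, for seven quantum implications. For four of them the criterion is an angle of at most $60^\circ$ between the two subspaces. Theorems~\ref{thm-states} and~\ref{thm-stable} then describe the states, and Theorems~\ref{thm-range} and~\ref{thm-many} the probabilities. Each theorem is stated at the end of its proof.

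\section{Conditionals and Probability}

In classical probability the material implication satisfies the \textit{excess law}
\begin{align}\label{excess}
P(A\to B)-P(B|A)=\big(1-P(A)\big)\big(1-P(B|A)\big),
\end{align}
associated with Popper and traced to Boole and Reichenbach by Rott \cite{Rott}. Lewis \cite{Lewis} proved that, apart from trivial cases, no connective makes the two probabilities equal on a class of measures closed under conditioning. Van Fraassen \cite{vF} obtained the equality for a fixed measure by enlarging the probability space and using a conditional that is not truth-functional.

Following \cite{DT}, we suppose $P(A)>0$ and $P(B)>0$, and we call \textit{quantum-like Bayes rule} the two equations
\begin{align}\label{rule}
P(B|A)=P(A\to B),\qquad P(A|B)=P(B\to A).
\end{align}
A state satisfying (\ref{rule}) is a \textit{solution}. It is \textit{non-trivial} if $P(A)$, $P(B)$, $P(B|A)$ and $P(A|B)$ all belong to the open interval $(0,1)$. We will also consider Bayes' theorem,
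\begin{align}\label{bayes}
P(A)\,P(B|A)=P(B)\,P(A|B),
\end{align}
which is automatic for commuting projectors and is an additional condition otherwise.

The four cases of \cite{DT} are the following: $A$ and $B$ coincide with probability one; $P(B)=1$; $P(A)=1$; $P(A)=P(B)=1$. In agreement with (\ref{excess}), none of them is non-trivial.

Several authors have considered non-commuting propositions. Hardegree \cite{Har75} interpreted the Sasaki implication as a Stalnaker conditional. The comparison between probabilities of conditionals and conditional probabilities was taken up by Rehder \cite{Rehder}, and R\'edei \cite{Redei} showed that they cannot be identified in general in quantum logic.\footnote{We could not consult the full texts of \cite{Rehder,Redei}. They are cited for the question and for the general negative answer, and no proof below relies on them.} Gudder \cite[Theorem 1.2]{Gudder} characterized the states satisfying (\ref{bayes}) for projectors of rank one. The choice of the implication itself is still under study \cite{Ozawa,Tokuo}.

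Since (\ref{rule}) is not a general law, the remaining question is where it does hold: for which propositions, in which states and with which probabilities? To our knowledge the classifications given below are new.

\section{Logical Inference with Non-commuting Projectors}

Let $\bA$ and $\bB$ be orthogonal projectors on a complex Hilbert space of any dimension, and write $\bA^\perp=\bI-\bA$. For $i,k\in\{0,1\}$ let $\bE_{ik}$ be the projector onto the vectors on which $\bA=i$ and $\bB=k$. These are the four logical models of Eigenlogic, and $\bE_{11}=\bA\wedge\bB$. The remaining projector
\begin{align}
\bG=\bI-\bE_{00}-\bE_{01}-\bE_{10}-\bE_{11}
\end{align}
vanishes exactly when $\bA$ and $\bB$ commute. All five projectors commute with $\bA$ and $\bB$.

We use Halmos' two subspaces theorem \cite{Halmos,BS} in the following form, obtained from the usual one by a rotation through half the angle. The range of $\bG$ can be identified with $\mathbb{C}^2\otimes\mathcal{K}$ in such a way that, on this range,
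\begin{align}\label{halmos}
\begin{split}
\bA&=\tfrac12\big(\bI+\sigma_z\otimes\cos\Theta+\sigma_x\otimes\sin\Theta\big),\\
\bB&=\tfrac12\big(\bI+\sigma_z\otimes\cos\Theta-\sigma_x\otimes\sin\Theta\big).
\end{split}
\end{align}
Here $\sigma_x,\sigma_y,\sigma_z$ are the Pauli matrices and $\Theta$ is a self-adjoint operator on $\mathcal{K}$ with spectrum in $[0,\pi/2]$, neither endpoint being an eigenvalue. We say that the pair \textit{has an angle} in a set if the spectral projector of $\Theta$ for this set is not zero. In finite dimension the angles are the principal angles other than $0$ and $\pi/2$. We have $\|\bA\bB\|=1$ if $\bE_{11}\ne0$, and $\|\bA\bB\|=\|\cos\Theta\|$ if $\bE_{11}=0$ and $\bG\ne0$.

Put $\bD=\bA-\bB$. Direct multiplication shows that $\bD^2$ commutes with $\bA$ and $\bB$, and that
\begin{align}\label{ABA}
\bA\bB\bA=\bA(\bI-\bD^2),\qquad \bB\bA\bB=\bB(\bI-\bD^2).
\end{align}
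The operator $\bD^2$ equals $0$ on $\bE_{00}$ and $\bE_{11}$, equals $1$ on $\bE_{01}$ and $\bE_{10}$, and equals $\bI\otimes\sin^2\Theta$ on $\bG$.

By a theorem of Kotas \cite{Kotas}, exactly six ortholattice polynomials reduce to material implication on commuting pairs. We number them $j=0,\dots,5$ as in \cite[Theorem A.1]{Ozawa}. We add the \textit{spectral sign implication} of Tokuo \cite{Tokuo}, denoted $j=\mathrm{sp}$, which is the spectral projector of $\bB-\bA$ for $[0,\infty)$. All seven have the form
\begin{align}\label{impl}
\bF_{A\to B}=\bE_{00}+\bE_{01}+\bE_{11}+\bY,\qquad
\bF_{B\to A}=\bE_{00}+\bE_{10}+\bE_{11}+\bY',
\end{align}
with the projectors $\bY,\bY'\le\bG$ of table~\ref{tab-impl}.

\begin{table}[!h]
\centering
\caption{The seven implications on the range of $\bG$.}\label{tab-impl}
\smallskip
\begin{tabular}{|l|l|l|l|}
\hline
$j$ & name & $\bY$ & $\bY'$\\ \hline
0 & relevance & $0$ & $0$\\ \hline
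1 & & $\bA\bG$ & $\bB\bG$\\ \hline
2 & contrapositive Sasaki & $\bB\bG$ & $\bA\bG$\\ \hline
3 & Sasaki, $\neg A\vee(A\wedge B)$ & $\bA^\perp\bG$ & $\bB^\perp\bG$\\ \hline
4 & & $\bB^\perp\bG$ & $\bA^\perp\bG$\\ \hline
5 & $\neg A\vee B$ & $\bG$ & $\bG$\\ \hline
sp & spectral sign & $\frac12(\bI-\sigma_x\otimes\bI)$ & $\frac12(\bI+\sigma_x\otimes\bI)$\\ \hline
\end{tabular}
\end{table}

The Sasaki implication has a special place. The linear rule $P(A)+P(A\to B)=1+P(A\wedge B)$ put forward in \cite{DT} holds in all states if and only if
\begin{align}\label{sasaki}
\bF_{A\to B}=\bI-\bA+\bE_{11},
\end{align}
and this is the operator $j=3$.

\section{Born Rule and L\"uders Conditioning}

For a density operator $\rho$ we write $\mv{\bZ}=\mathrm{Tr}(\rho\bZ)$. The Born rule gives
\begin{align}
a=P(A)=\mv{\bA},\qquad b=P(B)=\mv{\bB},\qquad p_{ik}=\mv{\bE_{ik}},\qquad m=p_{11},\qquad g=\mv{\bG}.
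\end{align}
The conditional probability $P(B|A)$ is the probability of $B$ after a measurement has found $A$ true. By L\"uders' rule \cite{Luders} and (\ref{ABA}),
\begin{align}\label{cond}
P(B|A)=\frac{\mv{\bA\bB\bA}}{a},\qquad
1-P(B|A)=\frac{\mv{\bA\bD^2}}{a}=\frac{p_{10}+\mv{\bA\bG\bD^2}}{a}.
\end{align}
For commuting projectors this is the definition used in \cite{DT}. On the other hand, (\ref{impl}) gives
\begin{align}\label{born}
1-P(A\to B)=\mv{\bI-\bF_{A\to B}}=p_{10}+g-\mv{\bY}.
\end{align}

We will use two elementary facts. First, if $\bZ\ge0$ and $\mv{\bZ}=0$, then $\bZ\rho=0$. This gives the strict inequalities below. Second,
\begin{align}\label{two}
g=0\ \text{ as soon as two of }\ \mv{\bA\bG},\ \mv{\bA^\perp\bG},\ \mv{\bB\bG},\ \mv{\bB^\perp\bG}\ \text{ vanish.}
\end{align}
Indeed the range of $\bG\rho$ then lies in the kernels of two of these four projectors, and two such kernels have no non-zero vector in common in the range of $\bG$.

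\section{Quantum-like Bayes' Conditions on the Propositions}

We ask which pairs $(\bA,\bB)$ have a non-trivial solution.

\subsection*{Necessary conditions}

Let $\rho$ be a non-trivial solution. If $g=0$, equations (\ref{cond}) and (\ref{born}) give $p_{10}/a=p_{10}$, so that $a=1$ or $P(B|A)=1$. Therefore $g>0$, and the projectors do not commute. We now take the implications in turn.

\begin{enumerate}
\item $j=5$. The first equation of (\ref{rule}) reads $p_{10}(1-a)+\mv{\bA\bG\bD^2}=0$. Since $a<1$, both $p_{10}$ and $\mv{\bA\bG\bD^2}$ vanish and $P(B|A)=1$. There is no non-trivial solution.

\item $j=0$. Suppose $\bE_{00}=\bE_{01}=0$. Then $P(A\to B)=m$, while $P(B|A)\ge m/a$. Since $a<1$ this forces $m=0$ and $P(B|A)=0$, which is excluded. By symmetry $\bE_{00}=\bE_{10}=0$ is also excluded.

\item $j=1,2,3,4$. Suppose that $\bE_{11}=0$ and that there is no angle $\le\pi/3$. By (\ref{ABA}), $P(B|A)<1/4$ and $P(A|B)<1/4$. On the range of $\bG$ we have $\bY+\bY'=\bI\pm\sigma_z\otimes\cos\Theta$, and on its complement $\bF_{A\to B}+\bF_{B\to A}\ge\bI$. Hence
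\begin{align}\label{sum}
P(A\to B)+P(B\to A)\ \ge\ 1-\|\cos\Theta\|\ \ge\ \tfrac12,
\end{align}
which contradicts (\ref{rule}).

\item $j=\mathrm{sp}$. Here $\bY+\bY'=\bG$, so that
\begin{align}\label{sumsp}
P(A\to B)+P(B\to A)=1+m+p_{00}.
\end{align}
If $\bE_{11}=0$ and there is no angle $\le\pi/4$, both conditional probabilities are smaller than $1/2$, which contradicts (\ref{sumsp}).

Suppose next that $\bE_{00}=\bE_{01}=\bE_{10}=0$ and that there is no angle $\ge\pi/4$. The right-hand side of (\ref{sumsp}) is then $2-g$. We have $\mv{\bA\bG}>0$ because $P(B|A)<1$. We also have $a=1-g+\mv{\bA\bG}\ge\mv{\bA\bG}/g$ because $\mv{\bA\bG}\le g$. Thus
\[
1-P(B|A)<\frac{\mv{\bA\bG}}{2a}\le\frac g2,
\]
and likewise $1-P(A|B)<g/2$. This contradicts (\ref{sumsp}) again.
\end{enumerate}

\subsection*{Construction of solutions}

Let $\bG\neq0$. For a unit vector $\xi\in\mathcal{K}$ and $t\in[-1,1]$, put
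\begin{align}
|\chi_t\rangle=\sqrt{\tfrac{1+t}{2}}\,|0\rangle+i\sqrt{\tfrac{1-t}{2}}\,|1\rangle,\qquad c_k=\langle\xi|\cos^k\Theta|\xi\rangle .
\end{align}
The mean values of $\sigma_z$ and $\sigma_x$ in $\chi_t$ are $t$ and $0$. By (\ref{halmos}) and (\ref{ABA}), in the state $\chi_t\otimes\xi$ we have
\begin{align}\label{trial}
P(A)=P(B)=u=\frac{1+tc_1}{2},\qquad P(B|A)=P(A|B)=r=\frac{c_2+tc_3}{1+tc_1}.
\end{align}
The number $r$ is an average of $\cos^2\Theta$ with the positive weight $1+t\cos\Theta$, and both $u$ and $r$ lie in $(0,1)$. The two implications have a common probability $y$, equal to $0$ for $j=0$, to $u$ for $j=1,2$, to $1-u$ for $j=3,4$, and to $1/2$ for $j=\mathrm{sp}$. So $\chi_t\otimes\xi$ is a non-trivial solution when $r=y$.

Let $e_{ik}$ denote a unit vector in the range of $\bE_{ik}$, when there is one. We form two kinds of superpositions. No cross terms occur, since all our operators commute with the $\bE_{ik}$.

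The first kind is $\sqrt g\,\chi_0\otimes\xi+\sqrt{1-g}\,e$ with $0<g<1$. Here $a=b=1-g/2$ if $e=e_{11}$, and $a=b=g/2$ if $e=e_{00}$. Both equations (\ref{rule}) become $g(1-c_2)/(2a)=g(1-y)$, that is
\begin{align}\label{kind1}
a=\frac{1-c_2}{2(1-y)} .
\end{align}
For $t=0$ the five implications $j=1,2,3,4,\mathrm{sp}$ all have $y=1/2$. For them, (\ref{kind1}) can be solved with $e_{11}$ if $c_2<1/2$, and with $e_{00}$ if $c_2>1/2$. For $j=0$ it can always be solved with $e_{00}$. These solutions are non-trivial.

The second kind is $\sqrt g\,\chi_0\otimes\xi+\sqrt{p_{10}}\,e_{10}+\sqrt{p_{01}}\,e_{01}$. The rule (\ref{rule}) becomes
\begin{align}\label{kind2}
\frac{gc_2}{g+2p_{10}}=p_{01}+gy,\qquad \frac{gc_2}{g+2p_{01}}=p_{10}+gy .
\end{align}
For $y=0$ it is solved by $g=1/(1+2c_2)$ and $p_{10}=p_{01}=gc_2$, which gives $a=b=1/2$. For $y=1/2$ and $c_2>1/2$ it is solved by $g=2(1-c_2)$, $p_{10}=2c_2-1$ and $p_{01}=0$, which gives $a=P(A|B)=c_2$ and $b=P(B|A)=1-c_2$. The roles of $p_{10}$ and $p_{01}$ can be exchanged. These solutions are non-trivial too.

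All the states just constructed satisfy $\mv{\bA\bB\bA}=\mv{\bB\bA\bB}$, which is (\ref{bayes}). We check that they cover every pair not excluded by the necessary conditions.

\begin{enumerate}
\item $j=0$. Use (\ref{kind1}) if $\bE_{00}\ne0$, and (\ref{kind2}) if $\bE_{10}\neq0$ and $\bE_{01}\ne0$.

\item $j=1,2,3,4$. Suppose there is an angle $\le\pi/3$ and take $\xi$ in the corresponding spectral subspace. Then $c_1\ge1/2$, and $r\ge1/4$ for all $t$. At one end of the interval $-1\le t\le1$ we have $y=(1-c_1)/2\le1/4\le r$. At the other end $y=(1+c_1)/2$, and we claim that $r\le y$.

For $j=1,2$ this end is $t=1$, and the claim follows from
\[
2(c_2+c_3)\le4c_1\le(1+c_1)^2 .
\]
For $j=3,4$ it is $t=-1$. Since $2x^2(1-x)\le1-x^2$ on $[0,1]$, the claim follows from
\[
2(c_2-c_3)\le1-c_2\le1-c_1^2 .
\]
By continuity $r=y$ for some $t$.

If there is no angle $\le\pi/3$, then $\bE_{11}\ne0$ and $c_2<1/4$ for every $\xi$, so (\ref{kind1}) applies.

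\item $j=\mathrm{sp}$. The values of $c_2$, as $\xi$ varies, form an interval. If it contains $1/2$, some $\chi_0\otimes\xi$ is a solution. If it lies below $1/2$, there is no angle $\le\pi/4$, so $\bE_{11}\ne0$ and (\ref{kind1}) applies. If it lies above $1/2$, there is no angle $\ge\pi/4$, so one of $\bE_{00},\bE_{01},\bE_{10}$ is not zero and (\ref{kind1}) or (\ref{kind2}) applies.
\end{enumerate}

In conclusion we have proved our main result.

\begin{theorem}\label{thm-pairs}
Two projectors $\bA,\bB$ admit a non-trivial solution of (\ref{rule}), pure or mixed, if and only if they do not commute and the following condition holds.
\begin{itemize}
\item For $j=1,2,3,4$: $\bE_{11}\neq0$ or the pair has an angle $\le\pi/3$. In finite dimension this means $\|\bA\bB\|\ge1/2$.
\item For $j=0$: $\bE_{00}\ne0$, or both $\bE_{01}\neq0$ and $\bE_{10}\ne0$.
\item For $j=\mathrm{sp}$, both of the following: $\bE_{11}\neq0$ or the pair has an angle $\le\pi/4$; $\bE_{00}+\bE_{01}+\bE_{10}\ne0$ or the pair has an angle $\ge\pi/4$.
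\end{itemize}
For $j=5$ there is never a non-trivial solution. Whenever a non-trivial solution exists, there is a pure one that also satisfies Bayes' theorem (\ref{bayes}).
\end{theorem}

The proof also measures the failure below the threshold. Let $j\in\{1,2,3,4\}$, $\bG\ne0$ and $x=\|\bA\bB\|<1/2$. Both conditional probabilities are at most $x^2$, so by (\ref{sum}) one of the two equations (\ref{rule}) fails, in every state, by at least
\begin{align}
\frac{1-x}{2}-x^2=\frac{(1-2x)(1+x)}{2}.
\end{align}
This bound is sharp. It is approached by the states (\ref{trial}) with $y=(1-c_1)/2$ when $\xi$ concentrates at the top of the spectrum of $\cos\Theta$.

\section{Quantum-like Bayes' Conditions on the State}

From now on we use the Sasaki implication (\ref{sasaki}), for which $P(A\to B)=1-a+m$. By (\ref{cond}) the rule (\ref{rule}) takes the algebraic form
\begin{align}\label{alg}
\mv{\bA\bD^2}=a(a-m),\qquad \mv{\bB\bD^2}=b(b-m).
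\end{align}
A solution is non-trivial exactly when $m<a<1$ and $m<b<1$.

We have $\bA\bD^2=(\bA-\bE_{11})\bD^2$, so the first equation holds automatically if $a=m$. If $a>m$, put $s_A=\mv{\bA\bD^2}/(a-m)$, and define $s_B$ in the same way. The number $s_A$ is the mean squared sine of the angle, given that the implication is false. Then
\begin{align}\label{gap}
P(A)\big(P(A\to B)-P(B|A)\big)=(a-m)(s_A-a).
\end{align}
So the first equation holds if and only if the implication is certain or $P(A)=s_A$. For commuting projectors $s_A=1$, and (\ref{gap}) is the factorization found in \cite{DT}.

\subsection*{Solutions that obey Bayes' theorem}

For a solution, (\ref{bayes}) reads $a(1-a+m)=b(1-b+m)$, or
\begin{align}\label{factor}
(a-b)(1+m-a-b)=0 .
\end{align}
Suppose $a=b$. If the common value is $m$ or $1$, then $g=0$ by (\ref{two}). Otherwise (\ref{gap}) gives $s_A=s_B=a$.

Suppose $a+b=1+m$. If $a=1$ then $b=m$, and if $b=1$ then $a=m$; in both cases $g=0$ by (\ref{two}). Otherwise (\ref{rule}) says that $P(B|A)=b$ and $P(A|B)=a$.

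Finally, when $g=0$ equation (\ref{bayes}) is automatic and (\ref{alg}) becomes $(a-m)(1-a)=(b-m)(1-b)=0$. Conversely, each of these alternatives gives (\ref{alg}) and (\ref{factor}) by substitution. Three cases therefore occur.

\begin{theorem}\label{thm-states}
For the Sasaki implication, a state with $a,b>0$ satisfies (\ref{rule}) and (\ref{bayes}) if and only if it is of one of the following types.
\begin{enumerate}
\item Classical: $g=0$, $a\in\{m,1\}$ and $b\in\{m,1\}$. These are the four cases of \cite{DT}.
\item Balanced: $m<a=b<1$ and $s_A=s_B=a$.
\item Independent: $a,b<1$, $a+b=1+m$, $P(B|A)=P(B)$ and $P(A|B)=P(A)$.
\end{enumerate}
The balanced and the independent solutions are non-trivial.
\end{theorem}

\subsection*{Solutions that survive updating}

Lewis' argument uses closure under conditioning, so it is natural to ask how much closure is possible here. Call a projector $\bX$ \textit{compatible} if it commutes with $\bA$ and $\bB$. Call $\rho$ \textit{stable} if $\bX\rho\bX/\mv{\bX}$ satisfies (\ref{alg}) for every compatible $\bX$ with $\mv{\bX}>0$.

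Let $\rho$ be a stable non-trivial solution, and put $\bN=\bI-\bE_{11}$. For a compatible $\bX\le\bN$ with $\mv{\bX}>0$, put $\kappa(\bX)=\mv{\bX\bA}/\mv{\bX}$. The updated state gives no weight to $\bE_{11}$, so stability says that $\mv{\bX\bA\bD^2}=\kappa(\bX)^2\mv{\bX}$. Let $\kappa=\kappa(\bN)=(a-m)/(1-m)$ and $\lambda=\mv{\bX}/\mv{\bN}$. If $\lambda<1$, adding the contributions of $\bX$ and $\bN-\bX$ gives
\[
\kappa=\lambda\,\kappa(\bX)+(1-\lambda)\,\kappa(\bN-\bX),\qquad
\kappa^2=\lambda\,\kappa(\bX)^2+(1-\lambda)\,\kappa(\bN-\bX)^2 .
\]
The square is strictly convex, so $\kappa(\bX)=\kappa$. This is also true if $\lambda=1$. Hence, for every compatible $\bX\le\bN$,
\begin{align}\label{stab}
\mv{\bX\bA}=\kappa\mv{\bX},\qquad \mv{\bX\bA\bD^2}=\kappa^2\mv{\bX}.
\end{align}

Taking $\bX=\bN$ and comparing with (\ref{alg}), we get $a(a-m)=\kappa(a-m)$. Thus $\kappa=a$ and $m=0$. Next take for $\bX$ the product of $\bN$ with the spectral projector of $\bD^2$ for $(a,1]$, or for $[0,a)$. By (\ref{stab}), $\mv{\bX\bA(\bD^2-a\bI)}=0$. Since $\bD^2-a\bI$ has a strict sign on the range of $\bX$, we get $\mv{\bX\bA}=0$, and then $\mv{\bX}=0$.

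So $\rho$ is supported in the eigenspace $\bD^2=a$. This space is $\mathbb{C}^2\otimes\mathcal{K}_\theta$, where $\mathcal{K}_\theta$ is the eigenspace of $\Theta$ for the eigenvalue $\theta$ defined by $\sin^2\theta=a$. The same argument applied to $\bB$ gives $b=a$.

A compatible projector preserves this space and commutes there with $\sigma_x\otimes\bI$ and $\sigma_z\otimes\bI$. So it acts as $\bI\otimes Q$, and every projector $Q$ on $\mathcal{K}_\theta$ occurs. For a state supported in this space, stability is therefore equivalent to $\mv{(\bI\otimes Q)\bA}=\mv{(\bI\otimes Q)\bB}=\sin^2\theta\,\mv{\bI\otimes Q}$ for all $Q$; necessity follows from (\ref{stab}) and sufficiency from (\ref{alg}). By (\ref{halmos}) this means
\begin{align}
\mv{\sigma_x\otimes Q}=0,\qquad \mv{\sigma_z\otimes Q}=t\,\mv{\bI\otimes Q},\qquad t=-\frac{\cos2\theta}{\cos\theta}.
\end{align}
These relations fix the $\sigma_x$ and $\sigma_z$ components of $\rho$. They require $|t|\le1$, which is equivalent to $\theta\le\pi/3$. When $|t|\le1$ they are satisfied by $\chi_t\otimes\xi$ for any unit vector $\xi\in\mathcal{K}_\theta$.

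\begin{theorem}\label{thm-stable}
For the Sasaki implication, stable non-trivial solutions exist if and only if $\Theta$ has an eigenvalue $\theta\le\pi/3$. They are exactly the density operators of the form
\[
\rho=\tfrac12\Big[\Big(\bI-\frac{\cos2\theta}{\cos\theta}\,\sigma_z\Big)\otimes\tau+\sigma_y\otimes\tau'\Big],
\]
where $\theta$ is such an eigenvalue and $\tau,\tau'$ are self-adjoint trace-class operators on $\mathcal{K}_\theta$. They are balanced, with $P(A)=P(B)=\sin^2\theta$ and $P(B|A)=P(A|B)=\cos^2\theta$.
\end{theorem}

\section{Quantum-like Bayes' Conditions on the Probabilities}

\subsection*{Two propositions}

We now let the projectors vary and ask which triples $(a,b,m)$ occur in a solution. By symmetry we take $0\le m\le a\le b\le1$ with $a>0$. Put $a_0=a-m$, $b_0=b-m$, $\bA_0=\bA-\bE_{11}$ and $\bB_0=\bB-\bE_{11}$.

For a solution, (\ref{alg}) gives
\[
\mv{\bA_0\bB^\perp\bA_0}=a\,a_0,\qquad \mv{\bB_0\bA_0\bB_0}=\mv{\bB\bA\bB}-m=b_0(1-b).
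\]
We write $\bA_0=\bA_0^*(\bA_0\bB_0)+(\bB^\perp\bA_0)^*\bB^\perp$ and apply to each term the Cauchy--Schwarz inequality $|\mv{\bX^*\bZ}|^2\le\mv{\bX^*\bX}\mv{\bZ^*\bZ}$. We obtain $a_0\le\sqrt{a_0b_0(1-b)}+\sqrt{a\,a_0(1-b)}$, and hence
\begin{align}\label{range}
\sqrt{a-m}\ \le\ \sqrt{1-b}\,\big(\sqrt a+\sqrt{b-m}\big).
\end{align}

To show that (\ref{range}) is sufficient we assemble two-dimensional blocks. For $0<s\le1$ and $\alpha,\beta\ge0$, the block $(s,\alpha,\beta)$ is the space $\mathbb{C}^2$ with the projectors $\bA$ onto $(1,0)$ and $\bB$ onto $(\sqrt{1-s},\sqrt s)$, and with the vector
\[
\phi=\Big(\sqrt\alpha,\ \frac{\sqrt\beta-\sqrt{\alpha(1-s)}}{\sqrt s}\Big),\qquad
\|\phi\|^2=\frac{\alpha+\beta-2\sqrt{\alpha\beta(1-s)}}{s}.
\]
The block contributes $\alpha$ to $\mv{\bA}$, $\beta$ to $\mv{\bB}$, $s\alpha$ to $\mv{\bA\bD^2}$, $s\beta$ to $\mv{\bB\bD^2}$, and nothing to $\mv{\bE_{11}}$.

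It suffices to find two blocks whose contributions add up to $a_0$, $b_0$, $a\,a_0$, $b\,b_0$, with total squared norm $w\le1-m$. We then add a line with $\bA=\bB=1$ carrying the amplitude $\sqrt m$, and a line with $\bA=\bB=0$ carrying the amplitude $\sqrt{1-m-w}$. Two cases occur.

\begin{enumerate}
\item $a+b\le1+m$. Put $s=a+b-m\in(0,1]$ and take the blocks $(a,a_0,a_0)$ and $(s,0,b-a)$. The contributions are correct because $a\,a_0+s(b-a)=b\,b_0$. Moreover
\[
w=\frac{2a_0}{1+\sqrt{1-a}}+1-\frac{2a-m}{s}\ \le\ 2a_0+1-(2a-m)=1-m .
\]

\item $a+b>1+m$. Then $a_0>1-b\geq0$, so (\ref{range}) forces $a\le b<1$. Put $\beta=b_0(1-b)/(1-a)\le b_0$ and take the blocks $(a,a_0,\beta)$ and $(1,0,b_0-\beta)$. The contributions are correct because $a\beta+b_0-\beta=b\,b_0$. Moreover
\[
w=b_0+\frac1a\Big(\sqrt{a_0}-\sqrt{b_0(1-b)}\Big)^2 .
\]
The bracket is positive since $a_0>1-b$, and it is at most $\sqrt{a(1-b)}$ by (\ref{range}). Hence $w\le b_0+1-b=1-m$.
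\end{enumerate}

\begin{theorem}\label{thm-range}
Let $0\le m\le a\le b\le1$ and $a>0$. For the Sasaki implication, a solution with $P(A)=a$, $P(B)=b$ and $P(A\wedge B)=m$ exists for some pair of projectors if and only if (\ref{range}) holds. It can then be taken pure and in dimension six. It satisfies (\ref{bayes}) if and only if $a=b$ or $a+b=1+m$.
\end{theorem}

With commuting projectors only the segments $a=b=m$ and $(a=m,\ b=1)$ are reached. Without commutation the attainable set is three-dimensional and contains all the triples with $a+b\le1+m$.

\subsection*{Several propositions}

Let $\bA_1,\dots,\bA_n$ be projectors, $n\ge2$, and let one state be a solution for every pair, with $P(A_i\wedge A_k)=0$ for $i\ne k$. Put $a_i=P(A_i)$, and let $\bar a$ be the mean of the $a_i$. By (\ref{rule}), $\mv{\bA_i\bA_k\bA_i}=a_i(1-a_i)$. The Cauchy--Schwarz inequality gives
\[
|\mv{\bA_i\bA_k}|=|\mv{(\bA_k\bA_i)^*\bA_k}|\le\sqrt{a_ia_k(1-a_i)},
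\]
and the same bound holds with $i$ and $k$ exchanged. Put $h(x)=x\sqrt{1-x}$, a concave function on $[0,1]$. The geometric mean of the two bounds is $\sqrt{h(a_i)h(a_k)}\le\big(h(a_i)+h(a_k)\big)/2$. Therefore
\[
(n\bar a)^2\le\Big\langle\Big(\sum_i\bA_i\Big)^2\Big\rangle\le n\bar a+(n-1)\sum_ih(a_i)\le n\bar a+n(n-1)h(\bar a),
\]
that is
\begin{align}\label{many}
n\bar a\le1+(n-1)\sqrt{1-\bar a}.
\end{align}

Conversely, let $\bar a\in(0,1)$ satisfy (\ref{many}) and put $x=\sqrt{1-\bar a}$. Take unit vectors $v_1,\dots,v_n$ with all mutual inner products equal to $x$, and let $\bA_i$ project onto $v_i$. Their normalized sum $v$ has $|\langle v_i|v\rangle|^2=(1+(n-1)x)/n\ge\bar a$. A suitable superposition of $v$ with a vector orthogonal to all the $v_i$ then has $P(A_i)=\bar a$ for every $i$. In this state $P(A_k|A_i)=x^2=1-\bar a=P(A_i\to A_k)$. Solving (\ref{many}) for $\bar a$, we obtain the following statement.

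\begin{theorem}\label{thm-many}
If a state satisfies (\ref{rule}), for the Sasaki implication, for all pairs among $n\ge2$ propositions whose pairwise conjunctions have probability zero, then
\[
\frac1n\sum_{i=1}^nP(A_i)\ \le\ 1-\left(\frac{\sqrt{(n-1)(5n-1)}-(n-1)}{2n}\right)^2 .
\]
Every positive value up to the bound is attained. The bound equals $3/4$ for $n=2$ and tends to $(\sqrt5-1)/2$ as $n\to\infty$.
\end{theorem}

\section{Application Examples}

We illustrate the results with the Sasaki implication. Here $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$, and the probabilities are collected in table~\ref{tab-ex}.

\textit{(a) One qubit at the threshold.} Let $\bA$ and $\bB$ project onto $\frac{\sqrt3}{2}|0\rangle\pm\frac12|1\rangle$, so that the angle is $\pi/3$. The state $|0\rangle$ is a balanced solution. It reaches the bound of Theorem~\ref{thm-many} for $n=2$.

\textit{(b) Bell states.} Let $\bA=|1\rangle\langle1|\otimes\bI$ and $\bB=|+\rangle\langle+|\otimes\bI$, with angle $\pi/4$. In the four Bell states the first qubit is maximally mixed, so all of them are balanced solutions.

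\textit{(c) A uniform 2-qubit state.} For the commuting pair studied in \cite{DT}, no state with four coefficients of equal modulus is a solution. Keep $\bA=|1\rangle\langle1|\otimes\bI$ and take
\[
\bB=\bI\otimes|1\rangle\langle1|+|+\rangle\langle+|\otimes|0\rangle\langle0|,\qquad
|\psi\rangle=\tfrac12\big(|00\rangle+|01\rangle+i|10\rangle+|11\rangle\big).
\]
Then $\bE_{11}=|11\rangle\langle11|$, $a=1/2$, $b=3/4$, $m=1/4$ and $\mv{\bA\bB\bA}=\mv{\bB\bA\bB}=3/8$. This uniform state is an independent solution.

\textit{(d) A solution that violates Bayes' theorem.} The triple $(a,b,m)=(1/4,1/2,0)$ is realized by the first construction leading to Theorem~\ref{thm-range}. The two sides of (\ref{bayes}) are $3/16$ and $1/4$.

\begin{table}[!h]
\centering
\caption{Non-trivial solutions of the quantum-like Bayes rule.}\label{tab-ex}
\smallskip
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & \small $P(A)$ & \small $P(B)$ & \small $P(A\wedge B)$ & \small $P(B|A)=P(A\to B)$ & \small $P(A|B)=P(B\to A)$ & \small (\ref{bayes})\\ \hline
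(a) & $3/4$ & $3/4$ & $0$ & $1/4$ & $1/4$ & yes\\ \hline
(b) & $1/2$ & $1/2$ & $0$ & $1/2$ & $1/2$ & yes\\ \hline
(c) & $1/2$ & $3/4$ & $1/4$ & $3/4$ & $1/2$ & yes\\ \hline
(d) & $1/4$ & $1/2$ & $0$ & $3/4$ & $1/2$ & no\\ \hline
\end{tabular}
\end{table}

\section{Discussion}

The degeneracy found in \cite{DT} is a consequence of commutativity. For commuting projectors the implication is always at least as probable as the conditional. Without commutation the difference (\ref{gap}) can have either sign, and it can vanish in both directions without any proposition being certain. Theorem~\ref{thm-pairs} says exactly when this is possible.

The criterion separates the three material conditionals compared by Ozawa \cite{Ozawa}. The Sasaki conditional and its contrapositive obey the same angle condition, whereas for the relevance conditional only the presence of certain classical models matters.

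Tokuo \cite{Tokuo} also considers a family of implications obtained by choosing, for each angle, one of the two spectral branches of $\bB-\bA$ in a measurable way. Our treatment of $j=\mathrm{sp}$ uses only $\bY+\bY'=\bG$ and the value $y=1/2$ in the states $\chi_0\otimes\xi$. Both properties hold throughout that family, so the criterion applies to all its members.

There is no conflict with Lewis' theorem \cite{Lewis}. The states of Theorem~\ref{thm-stable} form a non-trivial class closed under conditioning on every compatible proposition. Lewis' proof conditions on the consequent and on its negation, and here these are not compatible with the antecedent.

In quantum models of cognition \cite{BB}, a violation of (\ref{bayes}) is an order effect for the answers ``yes, yes''. Theorem~\ref{thm-states} shows that a non-trivial solution without this effect must be balanced or independent. Inequality (\ref{range}) is a constraint that any projective model satisfying (\ref{rule}) with the Sasaki implication has to meet.

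Some questions remain. Theorems~\ref{thm-states} to~\ref{thm-many} are proved for the Sasaki implication only, and Theorem~\ref{thm-many} assumes conjunctions of probability zero. We have not treated unsharp propositions or updating rules other than that of L\"uders.

\end{document}
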